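\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{{\cal G}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\begin{center}
{\large\bf COLLECTIVE CREATION OF BRANES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{quote}
{\bf ABSTRACT:}
Three or more branes can force a new brane to stretch between them although
no two of them would do so alone. We derive from the Gauss laws of
supergravity the complete creation law for spherical branes of codimension at
least three. The created charge is a sum of nested commutators weighted by
higher linking numbers, and the known two-brane law is its quadratic term.
Three mutually non-local fivebranes in Borromean position, for example, must
be tied together by a string junction. Up to four branes can cooperate in ten
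dimensions, and up to five in nine.
\end{quote}
\vskip 1cm

A compact brane cannot carry a net world-volume charge. If the flux of a
second brane induces such a charge, a string has to end on the first to
cancel it. The flux jumps when the two branes cross, so the string appears at
that moment. Hanany and Witten \cite{HW} found an effect of this kind for
fivebranes, and Bachas, Douglas and Green \cite{BDG} traced it and its duals
to the chiral anomaly on the intersection of two D-branes (see also
\cite{DFK}). We will show that this two-body law is the first term of a finite
series, and determine the whole series for spherical branes. The further terms
require strings in configurations where every pair of branes, taken alone,
requires none.

Let two D-brane world-volumes meet on a closed manifold $\Sigma$. With fluxes
normalized to have integer periods, the anomaly equation \cite{GHM,BDG} gives
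the net number of created strings as
\begin{equation}
\Delta N=\int_\Sigma e^{\F_1-\F_2}\wedge(1+\hbox{curvature terms}),
\qquad d\F_i=H ,
\label{anom}
\end{equation}
where $\F_i$ are the gauge-invariant world-volume field strengths and $H$ is
the Neveu--Schwarz three-form. The curvature terms were completed in
\cite{CY}. Brane creation has also been derived in many settings from Bianchi
identities \cite{deA,Marolf,ABGS}, and recently from non-invertible charges
\cite{ISY}, while \cite{Bena} shows how the strings due to two different pairs
can cancel. In these treatments the created charge is bilinear in the charges
of the branes that cross. To our knowledge the terms of higher order have not
been obtained before. Their closest relatives are the obstruction to the
crossing of defects in ordered media \cite{PT}, the consistency conditions on
links of codimension-two defects with discrete monodromy \cite{DR}, and the
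higher linking invariants computed by topological gauge theories \cite{PWY}.
(The `Borromean branes' of \cite{MST} are not a topological link.)

We begin with an example in type-IIB theory. Write a point of $\R^9$ as
$(u_1,u_2,u_3)$ with $u_i\in\R^3$, read indices modulo three, and define three
flat balls and their boundaries,
\begin{equation}
B_i=\left\{u_i=0,\ \ \tfrac14|u_{i+1}|^2+|u_{i+2}|^2\le1\right\},
\qquad W_i=\partial B_i .
\label{rings}
\end{equation}
The five-spheres $W_i$ are higher-dimensional Borromean rings \cite{Haef}.
The sphere $W_{i+1}$ misses $B_i$, since $u_i=0$ on it implies $|u_{i+2}|=2$.
Any two of the spheres can therefore be pulled apart if the third is absent.
Let $\rho$ be a narrow bump function of unit integral. Define $\delta_i$ to be
$\rho(u_i)\,d^3u_i$ where $\frac14|u_{i+1}|^2+|u_{i+2}|^2<1$, and zero
elsewhere. Outside a thin tube around $W_i$ this form is smooth and closed,
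and it has unit flux around $W_i$. We also choose a two-form $\theta(u_3)$ with
\begin{equation}
d\theta=\rho(u_3)\,d^3u_3 ,\qquad\hbox{so that}\qquad \int_{|u_3|=1}\theta=1 .
\label{theta}
\end{equation}

Put a D5-brane on $W_1$ and an NS5-brane on $W_3$. Now inflate a second
D5-brane from a tiny sphere at the origin to $W_2$, through rescaled copies of
$W_2$. It stays inside $B_2$ and so never touches the NS5-brane. At half its
final size it crosses the first D5-brane transversally, on the two-sphere
$\Sigma=\{u_1=u_2=0,\ |u_3|=1\}$. We may take $H=\delta_3$, because adding an
exact form to $H$ shifts $\F_1$ and $\F_2$ equally. Then $H=0$ on $W_1$ and
$H=d\theta$ on $B_2$. Closed two-forms on a five-sphere are exact, so
$\F_1=0$ and $\F_2=\theta$ up to exact forms, and (\ref{anom}) gives
\begin{equation}
\Delta N=\pm\int_\Sigma\theta=\pm1 .
\label{one}
\end{equation}
One fundamental string joins the two D5-branes at the end. There would be none
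without the NS5-brane, which neither of them has touched. Extending the
notation of \cite{BDG}, we write $D5\otimes D5\otimes NS5\hookrightarrow F1$.

The anomaly equation does not cover the whole phenomenon, however. The same
link can be reached by keeping both D5-branes at rest and inflating the
NS5-brane inside $B_3$, in which case $\Sigma$ is empty. The NS5-brane crosses
$W_2$ and creates a D3-brane shaped like $S^2\times[0,1]$, both of whose ends
are contractible on the fivebranes. We will see that this D3-brane cannot
disappear without leaving the same string behind. Furthermore, if the three
fivebranes carry three non-parallel $(p,q)$ charges, no duality turns two of
them into D-branes. We need a law that depends on neither the history nor the
duality frame.

Consider then a flat space $\R^m$. Any remaining directions are either
compactified or are spectators shared by all the branes. By a `string' we mean
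an object with one dimension along $\R^m$; it may be a higher brane of the full
theory. To each $(k+1)$-form field strength, $k\ge1$, assign a generator of
{\it level} $k$, which is odd or even with $k$. Dual field strengths are
included, and all are taken in the basis in which charges are quantized, so
that no scalars appear. The generators span a graded Lie algebra
$\g=\bigoplus_k\g_k$ \cite{CJLP}. Let $\G=\sum_k\G_k$ be the sum of the field
strengths times their generators. Pulled back to $\R^m$, the field equations
and Bianchi identities become the Gauss laws \cite{CJLP,SS}
\begin{equation}
\K\equiv d\G+\G^2=J ,
\label{gauss}
\end{equation}
where $\G^2=\frac12[\G,\G]$, and forms commute with generators in the graded
sense. The source $J_k$ describes branes of dimension $m-k-2$, so strings have
level
\[
\ell=m-3 .
\]
Up to level six, the type-IIB algebra has generators $t_a$ (D5, NS5), $s$ (D3)
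and $v_a$ (F1, D1), of levels $2$, $4$ and $6$. The type-IIA algebra has
$r_1,r_3,r_5$ (D6, D4, D2), labelled by their levels, together with $h$ (NS5)
and $f$ (F1), of levels $2$ and $6$. The non-zero brackets are
\begin{align}
({\rm IIB})\qquad&[t_a,t_b]=\epsilon_{ab}\,s,\qquad [t_a,s]=v_a,
\label{IIB}\\
({\rm IIA})\qquad&[h,r_1]=r_3,\qquad [h,r_3]=r_5,\qquad
[r_1,r_5]=-[r_3,r_3]=f .
\label{IIA}
\end{align}
For instance (\ref{IIB}) encodes $dF_5+F_3^1\wedge F_3^2=0$ and
$dF_7^a+F_3^a\wedge F_5=0$ away from sources.

Let $W_1,\dots,W_n$ be disjoint smooth spheres in $\R^m$ with trivialized
normal bundles. Their dimensions may be anything from $2$ to $m-3$, so their
levels obey $1\le k_i<\ell$. Wrap on $W_i$ a brane of charge
$x_i\in\g_{k_i}$, and enclose it in a thin tube $T_i$. Suppose that the only
extended sources outside the tubes are strings, possibly with junctions. The
string charge ending on the $i$th brane is $N_i=\int_{\partial T_i}J_\ell$. Our
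result has two parts.

\medskip
\noindent{\bf (A)} {\it There are Lie polynomials $\lambda_i$ of level
$\ell-k_i$, which depend only on the isotopy class of the framed link and not
on the theory, such that the Gauss laws have a solution if and only if
\begin{equation}
N_i=[\,x_i,\ \lambda_i(x_1,\dots,x_n)\,],\qquad i=1,\dots,n .
\label{law}
\end{equation}
The right-hand sides sum to zero identically, and the linear terms of the
$\lambda_i$ are given by the ordinary linking numbers.}

\medskip
\noindent{\bf (B)} {\it For any $n\ge3$ and any levels with
$k_1+\dots+k_n=\ell$ there is a link for which
\begin{equation}
N_1=\pm[x_1,[x_2,[\,\cdots[x_{n-1},x_n]\cdots]]] ,
\label{nested}
\end{equation}
and for which all the $N_i$ vanish if any one brane is removed.}

\medskip
\noindent
In any process that leads from one such configuration to another, the created
charge is the difference between the final and initial values of (\ref{law}),
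whatever other branes appear and disappear in between.

The topological tools in the derivation are classical. The $\lambda_i$ are the
de Rham form of the link invariants of Milnor, Haefliger and Massey
\cite{Milnor,Haef,Massey}, for which see also \cite{CFS}. The level-by-level
method is that of Chen's formal connections \cite{Chen}. We give the argument
in full, since we have to show that every solution of (\ref{gauss}) is
controlled by these invariants and by nothing else.

Discard all levels above $\ell$, and call $\G$ {\it admissible} if $\K_k=0$ for
$k<\ell$. Let $g=\exp\sum_k a_k$, where $a_k$ is a $\g_k$-valued $k$-form. The
substitution
\begin{equation}
\G\to\G^g=g^{-1}\G g+g^{-1}dg
\label{shift}
\end{equation}
sends $\K$ to $g^{-1}\K g$. Physically it is a shift of the potentials by
globally defined forms. Two admissible fields will be called {\it equivalent}
if they are related by (\ref{shift}) at all levels below $\ell$. Two
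observations will be used repeatedly.

{\it (i)} If $\K$ vanishes below level $k$, then $\K_k=d\G_k+(\G^2)_k$ is
unchanged by (\ref{shift}), and it is closed because $d\K+[\G,\K]=0$. Its
cohomology class depends only on the levels of $\G$ below $k$. In particular,
equivalent fields have cohomologous $\K_\ell$.

{\it (ii)} If two fields agree below level $k$ and both have $\K_k=0$, their
difference at level $k$ is closed. If it equals $da_k$, then $g=e^{a_k}$ makes
them agree at level $k$ too.

Pull an admissible field back to a sphere $S^{j+1}$ with $j<\ell$. Comparing it
with the zero field and using {\it (ii)}, we can remove all its levels below
$j$. We call the integral of the remaining level-$j$ component the {\it period}
of $\G$ on the sphere. It is an element of $\g_j$ and is independent of the
choices made. Indeed, if $\G$ and $\G^g$ both vanish below level $j$, then so
does $g^{-1}dg$, and $\G^g_j-\G_j=(g^{-1}dg)_j$. If the lowest component $a_k$
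of $\log g$ has $k<j$, it must be closed. Replacing $g$ by $e^{-a_k}g$ then
removes it without changing $g^{-1}dg$. After finitely many steps
$(g^{-1}dg)_j=da_j$, whose integral is zero. Removing the lower levels on
$S^{j+1}\times[0,1]$ and using Stokes' theorem shows that periods are homotopy
invariant, so they vanish on contractible spheres. They also commute with
homomorphisms of $\g$. Periods determine the field in the following sense.

{\it (iii)} Suppose that the real homology of a manifold in degrees
$2,\dots,\ell$ is spanned by spheres. Then two admissible fields with the same
periods on these spheres are equivalent. To see this, assume that they have
been made to agree below level $k<\ell$. On each sphere of dimension $k+1$ a
single $g$ removes the lower levels of both, and it does not change their
difference at level $k$. This closed form thus integrates to zero on every
cycle. It is therefore exact, and {\it (ii)} completes the induction.

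Now let $M$ be the complement of the tubes in $S^m=\R^m\cup\{\infty\}$. Each
boundary component $\partial T_i=S^{k_i+1}\times S^{\ell-k_i+1}$ is the product
of a {\it meridian}, which surrounds the brane, and a {\it longitude}, which
runs parallel to it. The charge $x_i$ is by definition the period on the
meridian; this is the Page charge \cite{Marolf}. By Alexander duality the
meridians form a basis of the homology of $M$ in degrees $2,\dots,\ell+1$, and
the $\partial T_i$ span it in degree $\ell+2=m-1$. Both statements remain true
if the point at infinity is deleted, so no fall-off conditions will be needed.

By {\it (iii)} the charges fix an admissible field on $M$ up to equivalence.
Such a field exists for any charges. Suppose that it has been constructed below
level $k<\ell$. By {\it (i)} the $(k+2)$-form $(\G^2)_k$ is closed. On a
meridian of dimension $k+2$ all levels below $k$ can be removed, so, by
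{\it (i)} again, this form integrates to zero there. It is thus exact on $M$,
and we can solve $d\G_k=-(\G^2)_k$. Adding a closed form to $\G_k$ gives the
meridians of dimension $k+1$ their prescribed periods.

Carry out this construction once and for all in the free graded Lie algebra on
symbols $y_i$ of level $k_i$, with $y_i$ as the charge of $W_i$. Define
$\lambda_i(y_1,\dots,y_n)$ to be the period on the $i$th longitude. It is
unique by {\it (iii)}, and it is an isotopy invariant because an isotopy of the
link extends to its complement. The substitution $y_i\to x_i$ yields an
admissible field with charges $x_i$, and every other such field is equivalent
to this one. Hence every solution of the Gauss laws has the period
$\lambda_i(x)$ on the $i$th longitude.

It remains to count the strings. Let $\omega$ and $\sigma$ be unit volume forms
on the meridian and the longitude, pulled back to $\partial T_i$. The field
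$\omega\,x_i+\sigma\,\lambda_i(x)$ has
\begin{equation}
\K=(-1)^{k_i(\ell-k_i+1)}\ \omega\wedge\sigma\ [x_i,\lambda_i(x)] ,
\label{torus}
\end{equation}
which is of level $\ell$. This field is therefore admissible, and by
{\it (iii)} it is equivalent to the restriction of $\G$ to $\partial T_i$. We
orient the longitude so as to absorb the sign in (\ref{torus}). Then {\it (i)}
gives $\int_{\partial T_i}\K_\ell=[x_i,\lambda_i(x)]$, which proves that
(\ref{law}) is necessary. Conversely, if a conserved string current obeys
(\ref{law}), the closed form $J_\ell-(\G^2)_\ell$ integrates to zero on every
$\partial T_i$. It is then exact, and its primitive is the required $\G_\ell$.
The only remaining Gauss law, the one for particles, is an equation between
$m$-forms and can always be solved since $H^m(M)=0$. The identity
\begin{equation}
\sum_i\,[y_i,\lambda_i(y)]=0
\label{sum}
\end{equation}
is Stokes' theorem for $\K_\ell$ on $M$. Finally, if all brackets are set to
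zero, the coefficient of $y_j$ in $\G$ is a closed form with unit flux around
$W_j$. Its integral over the $i$th longitude is the linking number $L_{ij}$,
which is taken to be zero unless $k_i+k_j=\ell$. This establishes (A).

We turn to (B), starting with $n=3$. Use the spheres (\ref{rings}) and the
forms $\delta_i$ and $\theta$, but now with $u_i\in\R^{k_i+1}$. As the
longitude of $W_i$ take a slightly smaller ellipsoid inside $B_i$. By
uniqueness, setting $y_j=0$ is the same as deleting $W_j$. If $W_3$ is deleted,
the longitude of $W_1$ contracts inside $B_1$. If $W_2$ is deleted, $W_3$ can
first be shrunk inside $B_3$, which misses $W_1$, to a small sphere away from
$B_1$, and the longitude again contracts. Every monomial of $\lambda_1$ thus
contains both $y_2$ and $y_3$. Its level is $k_2+k_3$, so
$\lambda_1=c\,[y_2,y_3]$.

To find $c$, set $y_1=0$ and pass to the algebra spanned by $y_2$, $y_3$ and
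$z=[y_2,y_3]$, with no other brackets. On the support of $\delta_2$ one has
$\delta_3=d\theta$. It follows that, for one choice of sign,
\begin{equation}
\G=\delta_2\,y_2+\delta_3\,y_3\pm\delta_2\wedge\theta\ z
\end{equation}
has $\K=0$, and it has the correct charges. On the longitude of $W_1$ the form
$\delta_3$ vanishes. The first term can be removed there without affecting the
last, because $y_2$ commutes with $y_2$ and $z$. So $c$ is, up to sign, the
integral of $\delta_2\wedge\theta$ over the longitude. For each small $u_2$ the
variable $u_3$ runs over a sphere of radius close to one, and (\ref{theta})
gives $c=\pm1$. By cyclic symmetry
\begin{equation}
\lambda_i=\pm[y_{i+1},y_{i+2}] .
\label{borr}
\end{equation}

Larger $n$ is reached by Bing doubling \cite{Milnor}. Let $W$ be a component of
level $k'+k''$ in some link, with tube $T$ and longitude period $\lambda$. In a
second copy of $S^m$ take Borromean spheres $W_0,W',W''$ of levels
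$\ell-k'-k''$, $k'$ and $k''$. Since $W_0$ is a standard sphere, the complement
of its tube is diffeomorphic to $T$, with meridian and longitude interchanged.
Glue this complement, which contains $W'$ and $W''$, in place of $T$. Outside
$T$ take the field in which $W$ has charge $\pm[y',y'']$. Inside take the
Borromean field with charges $\pm\lambda$, $y'$ and $y''$. By (\ref{borr}) the
signs can be chosen so that both periods match on $\partial T$. By {\it (iii)}
the two fields are then equivalent on a collar of $\partial T$. Multiplying
$\log g$ by a cut-off function, we can patch them into one admissible field.
The old longitude periods therefore change only by the substitution
$y\to\pm[y',y'']$, and the new ones are $\pm[y'',\lambda]$ and
$\pm[\lambda,y']$. Now start from Borromean spheres of levels $k_1$, $k_2$ and
$k_3+\dots+k_n$, and double the last component repeatedly. This gives
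(\ref{nested}). At each stage every $\lambda_i$ is linear in each $y_j$ with
$j\ne i$ and is independent of $y_i$. All the $N_i$ thus vanish if any one
charge does, which establishes (B).

Let us see what the law says in string theory. A self-linking term in
$\lambda_i$ cannot contribute to $N_i$, since nothing else in (\ref{sum}) could
cancel a multiple of $[y_i,y_i]$. The quadratic part of (\ref{law}) is
therefore $\sum_{j\neq i}L_{ij}[x_i,x_j]$, and it changes by $\pm[x_i,x_j]$ at
each crossing. The bracket $[r_3,r_3]$ with $m=9$ is the D4--D4 process of
\cite{BDG}, and $[t_1,t_2]$ with $m=7$ is the process of \cite{HW}. For two
stacks of D6-branes wrapped on a four-torus one has $m=5$, and the $x_i$ are
the Chern characters of their gauge bundles $E_i$. Reducing (\ref{IIA}) on the
torus turns $[x_1,x_2]$ into $\pm\int{\rm ch}(E_1)\,{\rm ch}(E_2^*)$. This is
the second result of \cite{BDG}, one string per crossing for each instanton.

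In ten-dimensional type-IIB theory the whole series can be written out. Take
fivebranes with charge vectors $q_i\in\mathbb{Z}^2$, and stacks of $\nu_\alpha$
D3-branes. By counting levels,
\[
\lambda_i=\sum_\alpha L_{i\alpha}\,y_\alpha+\sum_{j<k}\mu_{ijk}\,[y_j,y_k],
\qquad \lambda_\alpha=\sum_i L_{\alpha i}\,y_i .
\]
Apart from antisymmetry, the only relation among cubic brackets of free
generators is the Jacobi identity. Equation (\ref{sum}) therefore makes
$L_{\alpha i}=L_{i\alpha}$, and makes the triple linking number $\mu_{ijk}$
totally antisymmetric. Writing $\langle q,q'\rangle=\epsilon_{ab}q^aq'^b$, we
obtain from (\ref{IIB})
\begin{equation}
N_i=\Big(\sum_\alpha L_{i\alpha}\nu_\alpha
+\sum_{j<k}\mu_{ijk}\langle q_j,q_k\rangle\Big)\,q_i ,\qquad
N_\alpha=-\nu_\alpha\sum_iL_{i\alpha}\,q_i .
\label{full}
\end{equation}
Each fivebrane receives only the kind of string that can end on it. For the
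rings (\ref{rings}), suitably oriented, $\mu_{123}=1$ and
\begin{equation}
N_1=\langle q_2,q_3\rangle\,q_1,\qquad
N_2=\langle q_3,q_1\rangle\,q_2,\qquad
N_3=\langle q_1,q_2\rangle\,q_3 .
\label{junction}
\end{equation}
The charges $(1,0)$, $(1,0)$, $(0,1)$ give back (\ref{one}), now for every
history. The charges $(1,0)$, $(0,1)$, $(-1,-1)$ give $N_i=q_i$, so that the
object created is the elementary three-string junction \cite{Schwarz}. Charge
conservation at its vertex is the Jacobi identity.

More generally, every Lie monomial is a combination of brackets of the form
(\ref{nested}). Statements (A) and (B) together show that a set of branes of
total level $\ell$ can create strings collectively if and only if one of their
nested brackets is non-zero. Inspection of (\ref{IIB}) and (\ref{IIA}) then
gives the complete list of processes with three or more branes in ten
dimensions, spectator directions being allowed:
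\[
\begin{array}{lll}
({\rm IIB})\quad & 5_{q_1}\otimes 5_{q_2}\otimes 5_{q_3}\hookrightarrow
\hbox{strings (\ref{junction})}\qquad & S^5,\ S^5,\ S^5\subset\R^9\\[4pt]
({\rm IIA}) & D6\otimes NS5\otimes D4\hookrightarrow F1
& S^6,\ S^5,\ S^4\subset\R^9\\[4pt]
({\rm IIA}) & D6\otimes NS5\otimes NS5\otimes D6\hookrightarrow F1\qquad
& S^6,\ S^5,\ S^5,\ S^6\subset\R^9\\[4pt]
({\rm IIA}) & NS5\otimes NS5\otimes D6\hookrightarrow D2
& S^4,\ S^4,\ S^5\subset\R^8 .
\end{array}
\]
In the last line all the branes share one spectator direction. Lifted to
M-theory, this line says that two fivebranes and a Kaluza--Klein monopole
create a membrane. The third line says that two fivebranes and two monopoles
create a wrapped membrane.

The processes with two D-branes can be checked against the microscopic formula
(\ref{anom}). Let two D-branes of dimension at least four move among static
NS5-branes without touching them. Brackets of two Ramond--Ramond generators
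vanish below level six, so $\lambda_1$ is linear in the two D-brane charges.
The part proportional to $x_1$ does not contribute to $N_1$. This follows from
(\ref{sum}) with $x_2=0$, since the fundamental strings would have nowhere else
to end. We therefore need only the Ramond--Ramond forms $G$ sourced by the
second brane. They obey $dG+H\wedge G=e^{-\F_2}\wedge\delta({\cal W}_2)$, where
${\cal W}_i$ denotes a world-volume. On $W_1$ the shift (\ref{shift}) that
removes $H$ turns $G$ into $e^{\F_1}\wedge G$. Hence
\begin{equation}
N_1=\pm\int_{W_1}e^{\F_1}\wedge G ,\qquad
d\big(e^{\F_1}\wedge G\big)\Big|_{{\cal W}_1}
=e^{\F_1-\F_2}\wedge\delta({\cal W}_2) .
\end{equation}
Integrating the second equation over ${\cal W}_1$ gives
$\Delta N_1=\pm\int_\Sigma e^{\F_1-\F_2}$. This agrees with (\ref{anom}), whose
curvature terms drop out because the normal bundles are trivial and $\Sigma$ is
stably parallelizable. In the four-brane process, in particular, the two
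NS5-branes induce one unit of instanton number on the intersection of the
D6-branes, although neither does so alone.

Compactification allows longer brackets. A monomial of level $\ell$ contains at
most $\ell$ charges, so at most $D-4$ branes can cooperate in $D=m+1$
space-time dimensions. This bound is attained for every $D$ from six to nine.
Reduce type-IIB theory on a circle with coordinate $\varphi$ and Kaluza--Klein
field $A$, writing $\G={\cal A}+(d\varphi+A)\,{\cal B}$. Away from sources
(\ref{gauss}) becomes
\begin{equation}
d{\cal A}+{\cal A}^2+dA\,{\cal B}=0,\qquad d{\cal B}+[{\cal A},{\cal B}]=0 .
\end{equation}
Each generator $e$ now describes a wrapped brane, and it acquires a partner
$e'$, one level lower, for the unwrapped brane. There is also a generator
$\kappa$ of level one for the Kaluza--Klein monopole. The new brackets can be
read off as $[\kappa,e']=\pm e$ and $[e_1',e_2]=\pm[e_1,e_2]'$. Starting from an
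unwrapped NS5-brane and taking brackets with the level-one generators shown
above the arrows, we find, up to signs,
\begin{equation}
t_2'\ \xrightarrow{\ \kappa\ }\ t_2\ \xrightarrow{\ t_1'\ }\ s'\
\xrightarrow{\ \kappa\ }\ s\ \xrightarrow{\ t_1'\ }\ v_1' .
\end{equation}
The first step is a two-body process in six dimensions. By (B) the other three
give processes with three, four and five branes in seven, eight and nine
dimensions. In the last of them two D5-branes, two monopoles and an NS5-brane,
each wrapped on a five-sphere in $\R^8$, force the creation of a fundamental
string that no four of them require.

We end with the limits of the argument. It rests on the Gauss laws
(\ref{gauss}), which hold at each instant, so it does not matter that spherical
branes tend to collapse. The one-loop term $X_8$ in the type-IIA string
equation has no effect, since the tangent bundle of space-time is trivial over
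$\partial T_i$. On the other hand, the argument fixes only the net charges. It
says nothing about the shape of the string network or about additional pairs,
and the sufficiency in (A) refers to (\ref{gauss}) alone. Torsion charges are
invisible to differential forms. Branes of codimension one or two are excluded,
as are non-spherical shapes in $\R^m$, for which world-volume fluxes become
independent data. Sevenbranes would be the most interesting extension, because
they have level zero and the counting that ends the series no longer applies
to them.

\end{document}
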